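\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\abs}{\mathrm{abs}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
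\title[Duality and algebraicity]{Duality and algebraicity for tropical intersection homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tropical intersection homology was introduced by Mikami, who showed that it satisfies Poincar\'e duality and that, for suitable subvarieties of toric varieties, it recovers algebraic cycles modulo numerical equivalence. We give a short proof of both statements in their original generality, starting from the definition by allowable chains. An inner product grades the chains over each open star, and this lets the classical uniqueness argument for intersection complexes replace the theory of locally graded sheaves.
\end{abstract}

\keywords{tropical intersection homology, Poincar\'e duality, Chow ring, numerical equivalence}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two algebraic cycles on a smooth proper variety $Y$ over a field are \emph{numerically equivalent} when no intersection number tells them apart. We write $\CH^p_{\Num}(Y)_\Q$ for the resulting quotient in codimension $p$, with rational coefficients. If $Y$ is a complex toric variety, this is $H^{2p}(Y(\mathbb C);\Q)$. Mikami \cite{Mi} used tropical geometry to find a homological description for many other varieties. Our purpose is to give a short proof of that result.

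The setting is a closed immersion $\varphi\colon Y\hookrightarrow T_\Sigma$ of a smooth irreducible proper variety into a smooth toric variety, subject to three conditions.
\begin{enumerate}
\item[(a)] For each $\sigma\in\Sigma$, the intersection of $Y$ with the orbit $O(\sigma)$ is non-empty and has codimension $\dim\sigma$ in $Y$.
\item[(b)] This intersection is irreducible whenever its dimension is positive.
\item[(c)] The map $\varphi^*\colon\CH^*(T_\Sigma)_\Q\to\CH^*_{\Num}(Y)_\Q$ is surjective.
\end{enumerate}
The tropicalization $\Trop(\varphi(Y))$, for the trivial valuation, is then a compactification of the fan $\Sigma$, weighted by intersection numbers.

Amini--Piquerez \cite[Theorem 1.1]{AP} identified the \emph{tropical cohomology} \cite{IKMZ} of this space in bidegree $(p,p)$ with $\CH^p(T_\Sigma)_\Q$. That group can be larger than $\CH^p_{\Num}(Y)_\Q$, because tropical cohomology need not satisfy Poincar\'e duality. To restore duality, Mikami adapted the \emph{intersection homology} of Goresky--MacPherson \cite{GM1,GM2}, with coefficients modelled on those of Gubler--Jell--Rabinoff \cite{GJR}. We recall the resulting $\Q$-vector spaces $IH^{p,q}(X)$ and $IH_c^{p,q}(X)$ in Definition \ref{def:IH}. More recently Kamiya \cite{Ka} proved a duality theorem for another tropical intersection homology, whose definition does not agree with Mikami's in general.

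The statement we prove is \cite[Theorem 1.2]{Mi}.

\begin{thm}[Corollaries \ref{cor:PD} and \ref{cor:Y}]\label{thm:main}
Let $X$ be a tropical variety of dimension $d$ which is regular at infinity. For all $p,q\ge0$ there is a non-degenerate pairing
\[
IH^{p,q}(X)\times IH_c^{d-p,d-q}(X)\to\Q.
\]
If $X=\Trop(\varphi(Y))$ with $\varphi$ satisfying {\rm(a)--(c)}, there are natural isomorphisms
\[
IH^{p,q}(X)\cong\begin{cases}\CH^p_{\Num}(Y)_\Q&(p=q),\\0&(p\ne q),\end{cases}
\]
which carry the pairing to the intersection pairing of $Y$.
\end{thm}

\subsection*{Idea of proof}

How far a chain may enter a stratum depends on the position of its coefficient in a filtration attached to that stratum. In general these filtrations have no common splitting. In \cite{Mi} they are handled by a localized derived category of sheaves of multigraded modules, with its own truncation functors and Verdier duality. Duality is proved for a second complex built in that category, and a K\"unneth formula is needed to compare this complex with the chains. We use only sheaves of vector spaces, and we argue on the chains themselves. There are three steps.

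First, an inner product splits the filtration of a stratum $S$ over the open star of $S$. Two such splittings commute when one stratum is a face of the other. No further compatibility is needed, since truncation along $S$ changes nothing on the open star of $R$ unless $R$ is a face of $S$. Hence the usual proof that an intersection complex is determined by its restriction to the smooth part applies, one summand at a time.

Second, we check the vanishing conditions required by that proof, for the chains and for their dual at once. At a finite stratum this is done by taking a cone. At infinity we translate chains towards or away from a boundary divisor. Each summand then has acyclic stalks or acyclic costalks, so the non-zero local groups at infinity never have to be computed.

Third, a compactified fan is a disjoint union of half-open cubes $(0,\infty]^k$. The same local results show that no cube contributes to $IH^{p,q}$ for $q>p$, and that $IH^{p,p}$ is spanned by products of divisor classes. Duality then forces the relations to be exactly the numerical ones. The pairing is identified by restricting to the open facets, without passing through complex toric varieties.

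Several ingredients come from earlier work. The deduction of algebraicity from duality and one-sided vanishing is Mikami's. Orthogonal splittings along a flag of strata, and homotopies in a boundary direction, occur as auxiliary devices in \cite[Subsections 3.2 and 5.1]{Mi}. The uniqueness argument is due to Deligne and Goresky--MacPherson \cite[Section 3]{GM2}; we truncate stratum by stratum as in \cite{Fr}. Truncating according to a grading of the coefficients is familiar from weighted cohomology \cite{GHM}. The half-open cubes correspond to the terms of the cubical complex of \cite{AP}. From \cite{Mi} we use definitions but no results. We do not reprove the other theorems of that paper, such as invariance under subdivision.

\subsection*{Contents of the paper}
Section \ref{sec:trop} fixes notation. Section \ref{sec:chains} defines intersection chains and proves the local vanishing results. Section \ref{sec:graded} contains the uniqueness argument, from which Section \ref{sec:PD} deduces duality. Section \ref{sec:comp} compares the pairing with the cup product, and Section \ref{sec:alg} treats algebraic cycles.

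\section{Tropical varieties}\label{sec:trop}

Let $N$ be a lattice with dual $M$, and $\Sigma$ a unimodular fan in $N_\R$. We fix an inner product on $N_\Q$, to which the symbol $\perp$ always refers. Put $\T=\R\cup\{\infty\}$. For $\sigma\in\Sigma$ with primitive generators $e_1,\dots,e_s$, let $\langle\sigma\rangle\subset N_\Q$ be their span. The tropical toric variety $\Trop(T_\Sigma)$ is the disjoint union of the spaces $N_{\sigma,\R}=N_\R/\langle\sigma\rangle_\R$. Those indexed by the faces of $\sigma$ form an open chart $\T^s\times\langle\sigma\rangle^\perp_\R$, with coordinates $x_1,\dots,x_s$ on the first factor. A polyhedron in $\Trop(T_\Sigma)$ is the closure of a polyhedron in some $N_{\sigma,\R}$.

\begin{defn}
A \emph{tropical variety} $X$ of dimension $d$, \emph{regular at infinity}, is a finite rational polyhedral complex $\Lambda$ of pure dimension $d$ in $\Trop(T_\Sigma)$, with a positive integer $w_P$ on each \emph{facet} $P$ (polyhedron of dimension $d$), such that the following hold.
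\begin{itemize}
\item Each facet $P$ meets $N_\R$, and agrees with $\T^{\dim\sigma}\times(P\cap N_{\sigma,\R})$ near every point of $P\cap N_{\sigma,\R}$.
\item Let $Q$ be a \emph{wall}, that is, a polyhedron of $\Lambda$ of dimension $d-1$ meeting $N_\R$. For a facet $P\supset Q$, let $u_P$ be the vector orthogonal to $Q$ which represents the primitive normal vector of $Q$ in $P$. Then $\sum_{P\supset Q}w_Pu_P=0$.
\end{itemize}
\end{defn}

We also write $X$ for the support of $\Lambda$. The relative interiors $S^\circ$, for $S\in\Lambda$, are its \emph{strata}. Facets and walls are called \emph{smooth}, and all other polyhedra \emph{singular}. The smooth strata form an open set $X_\sm$.

For $S\in\Lambda$, let $\sigma_S$ be the cone with $S^\circ\subset N_{\sigma_S,\R}$, and let $L_S\subset N_\Q$ be the inverse image of the rational tangent space of $S$. Whenever $S$ is fixed, we put
\[
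m=\dim S,\qquad s=\dim\sigma_S,\qquad r=d-m-s.
\]
We call $S$ \emph{finite} if $s=0$, and \emph{infinite} otherwise. By regularity at infinity,
\begin{equation}\label{eq:flag}
\langle\sigma_{S'}\rangle\subset\langle\sigma_S\rangle\subset L_S\subset L_{S'}\qquad\text{for }S\subset S'.
\end{equation}
For the same reason the \emph{open star} $U_S=\bigcup_{R\supset S}R^\circ$ is, after a translation, an open subset of the \emph{local model}
\[
X_S=\T^s\times X'_S,\qquad X'_S=\R^m\times C\subset\langle\sigma_S\rangle_\R^\perp,
\]
where $C$ is the $r$-dimensional fan of normal directions to $S$. The local model is again a tropical variety, and its strata induce those of $U_S$. We denote its closed stratum $\{\infty\}^s\times\R^m\times\{0\}$ simply by $\R^m$.

\section{Tropical intersection chains}\label{sec:chains}

\subsection{Definition}

For a facet $P$, put $F_p(P)=\bigwedge^pL_P$. For a wall $Q$, let $F_p(Q)$ be the quotient of $\bigoplus_{P\supset Q}F_p(P)$ in which the copies of $\bigwedge^pL_Q$ are identified and the elements $(w_Pu_P\wedge\beta)_P$, for $\beta\in\bigwedge^{p-1}L_Q$, are set to zero. For any one facet $P_0\supset Q$ we have
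\begin{equation}\label{eq:wall}
F_p(Q)={\textstyle\bigwedge^p}L_Q\oplus\bigoplus_{P\supset Q,\ P\ne P_0}u_P\wedge{\textstyle\bigwedge^{p-1}}L_Q.
\end{equation}

Let $S\in\Lambda$. For a facet $P\supset S$ there is a decomposition
\[
L_P=\langle\sigma_S\rangle\oplus(L_S\cap\langle\sigma_S\rangle^\perp)\oplus(L_P\cap L_S^\perp)
\]
into spaces of dimensions $s,m,r$. A wedge product with $v$ factors in the first summand, $j$ in the third, and the rest in the second has \emph{$S$-type} $(j,v)$. This is a bigrading of $F_p(P)$. It descends to $F_p(Q)$ for walls $Q\supset S$, because $L_S\subset L_Q$ and $u_P\in L_S^\perp$, and the summands in \eqref{eq:wall} are bigraded. If $S\subset S'$, both bigradings are coarsenings of the one given by the orthogonal splitting of the flag \eqref{eq:flag}. Therefore \emph{the projectors onto $S$-types commute with the projectors onto $S'$-types}.

A \emph{$q$-cell} is an oriented $q$-dimensional convex polyhedron $\Delta\subset N_\R$, not necessarily rational or bounded, whose relative interior lies in a smooth stratum $R^\circ$. Its closure in $X$ is written $\overline\Delta$. A \emph{$(p,q)$-chain} is a sum, locally finite in $X$, of \emph{terms} $\alpha[\Delta]$ with $\alpha\in F_p(R)$, taken modulo subdivision and the sign rule for orientations. The boundary $\partial$ is the usual signed sum over those faces which are $(q-1)$-cells, formed with the maps $F_p(P)\to F_p(Q)$. Put
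\begin{equation}\label{eq:c}
c_S(j,v)=\begin{cases}
0&(S\text{ smooth}),\\
\min\{r,\max\{2,j+1\}\}&(S\text{ finite and singular}),\\
j+s-v+1&(S\text{ infinite}).
\end{cases}
\end{equation}

\begin{defn}\label{def:IH}
A term $\alpha[\Delta]$ as above is \emph{allowable} if
\[
\dim(\overline\Delta\cap S^\circ)\le q-c_S(j,v)
\]
for every face $S$ of $R$ and every $S$-type $(j,v)$ occurring in $\alpha$. Here $\dim\emptyset=-\infty$. A chain is allowable if it can be written with allowable terms. It is an \emph{intersection chain} if both it and its boundary are allowable. We write $IH^{d-p,d-q}(X)$ for the $q$-th homology of the complex of intersection $(p,*)$-chains, and $IH_c^{d-p,d-q}(X)$ for that of the subcomplex with compact supports.
\end{defn}

\begin{rem}
These are the groups of \cite[Definitions 3.5, 3.9 and 3.10]{Mi}. To see this, put $k=q-\dim(\overline\Delta\cap S^\circ)$ for a singular $S$. The requirement there is that $\alpha$ be a sum of elements satisfying
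\[
k+v\ge\max\{2,\,p+s-u+1\},
\]
or that $s=0$ and $k=r$. The numbers $v$ and $u$ count factors in $\langle\sigma_S\rangle$ and in $L_S$, so $u=p-j$ for an element of type $(j,v)$. Since $j\le r$, and $c_S$ is non-decreasing in $j$ and non-increasing in $v$, this is our condition.

In \cite{Mi}, polyhedra outside $X_\sm$ also carry coefficients. They never occur in an allowable chain, as $c_S\ge1$ for singular $S$. Nor do they occur in its boundary. Indeed, $k=1$ forces $S$ to be infinite and $v=s$. Then $\alpha$ is divisible by the generators of $\sigma_S$, and by \cite[Definitions 3.1 and 3.2]{Mi} such a coefficient maps to zero on $S$.
\end{rem}

For $V\subset X$ open, let $\cC_{p,q}(V)$ consist of the locally finite chains $\gamma$ on $V\cap X_\sm$ such that, near each point of $V$, both $\gamma$ and $\partial\gamma$ agree with finite sums of allowable terms. This defines a complex of sheaves $\cC_p$, with $\cC_{p,q}$ in degree $-q$. On $U_S$, allowability involves only polyhedra $S'\supset S$, so it is preserved by the projectors onto $S$-types. Thus
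\begin{equation}\label{eq:split}
\cC_p|_{U_S}=\bigoplus_{j,v}(\cC_p)_{S,j,v},
\end{equation}
and likewise on all of $X_S$.

\begin{lem}\label{lem:soft}
The sheaves $\cC_{p,q}$ are soft, and their global sections are the intersection chains. A section with compact support in $V$ is a finite sum of allowable terms with $\overline\Delta$ compact and contained in $V$.
\end{lem}

\begin{proof}
Let $Z\subset V$ be compact and $\gamma\in\cC_{p,q}(V)$. Taking maxima and minima of piecewise affine functions of single coordinates in the charts, we find a continuous $f\colon X\to[0,1]$ which has compact support in $V$, equals $1$ near $Z$, and is piecewise affine on each stratum. For general $t\in(0,1)$, the set $\{f=t\}$ cuts each of the finitely many relevant non-empty sets $\overline\Delta\cap S^\circ$ in smaller dimension. Hence $\gamma\cap\{f\ge t\}$ is allowable, and so is its boundary
\[
(\partial\gamma)\cap\{f\ge t\}\pm\gamma\cap\{f=t\}.
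\]
This gives a global section equal to $\gamma$ near $Z$. So $\cC_{p,q}$ is c-soft, and hence soft, as $X$ is locally compact and $\sigma$-compact. For the other assertions, cut a section and its boundary successively by a locally finite family of such functions with small supports.
\end{proof}

\subsection{Local computations}

Fix $S$ and work on $X_S$. We use three families of maps $g_t$, with $t$ between $t_0$ and $t_1$: the homotheties $y\mapsto ty$, and the translations $y\mapsto y\pm te_i$ along a generator of $\sigma_S$. The \emph{track} $\{(t,g_t(y)):y\in\Delta\}$ of a cell is a polyhedron in $\R\times N_\R$. (If the homothety of ratio $0$ is included, $\Delta$ will be bounded.) Let $h\Delta$ be its image in $N_\R$. We put $h(\alpha[\Delta])=\alpha[h\Delta]$ with the induced orientation, or $0$ if $\dim h\Delta=\dim\Delta$. When the projection of the track is proper, it commutes with the boundary, and so
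\begin{equation}\label{eq:homotopy}
\partial h+h\partial=g_{t_1}-g_{t_0}.
\end{equation}
The term $g_{t_1}$ is absent if $t_1=\infty$.

\begin{lem}\label{lem:const}
The cohomology sheaves of $\cC_p$ are constant on each stratum.
\end{lem}

\begin{proof}
Let $E$ be the restriction of $\cC_p$ to $\R^m\subset X_S$. Let $B\subset\R^m$ be convex, open and non-empty, and place the origin in $B$. The open set $W=X_S\setminus(\R^m\setminus B)$ is stable under homotheties of ratio $0<t\le1$, and any compact subset of $X_S$ is carried into $W$ when $t$ is small. These maps preserve the strata. So the homotopy for $\varepsilon\le t\le1$ raises each $\dim(\overline\Delta\cap R^\circ)$ by at most one, and preserves intersection chains. It follows that
\[
\Gamma_c(X_S,\cC_p)/\Gamma_c(W,\cC_p)=\Gamma_c(\R^m,E)/\Gamma_c(B,E)
\]
is acyclic.

Let $a$ be the map from $\R^m$ to a point. The complex $a^!Ra_!E$ has constant cohomology sheaves. We have shown that $E\to a^!Ra_!E$ is an isomorphism on $H_c^*(B,-)$ for convex open $B$. By Mayer--Vietoris and direct limits, the same holds for every open set. Comparing $\R^m$ with $\R^m\setminus\{x\}$ shows that the morphism is a quasi-isomorphism at each point $x$.
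\end{proof}

Two local groups will control everything:
\[
H^\abs_q(S)_{j,v}=H_q\Gamma_c\bigl(X_S,(\cC_p)_{S,j,v}\bigr),\qquad
H^\rel_q(S)_{j,v}=H_q\Gamma_c\bigl(\R^m,(\cC_p)_{S,j,v}\bigr).
\]
The second is the homology of compactly supported chains modulo those which miss $\R^m$. By Lemma \ref{lem:const}, it is also the homology in degree $q+m$ of the stalk of $(\cC_p)_{S,j,v}$ at any point of $S^\circ$.

\begin{prop}\label{prop:finite}
Let $S$ be finite and singular, and put $c=c_S(j,0)$. Then $H_q^\rel(S)_{j,0}=0$ for $q<c$, and $H_q^\abs(S)_{j,0}=0$ for $q>c-2$.
\end{prop}

\begin{proof}
If $q<c$, allowable $q$-chains of this type miss $\R^m$. This gives the first assertion. Let $\gamma$ be a compactly supported allowable cycle of dimension $q\ge c-1\ge1$, and let $h\gamma$ be its cone with vertex $0$. Coning raises the dimension of the intersection with any stratum by at most one, except that it may add the point $0$ to an empty intersection with $\R^m$. This is permitted, since $0\le q+1-c$. So $h\gamma$ is allowable, and $\partial h\gamma=\gamma$.
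\end{proof}

Now let $S$ be infinite. For $A\subset\{1,\dots,s\}$, put $e_A=\bigwedge_{i\in A}e_i$. Every coefficient on $X_S$ is uniquely a sum $\sum_Ae_A\wedge\beta_A$, where the $\beta_A$ are coefficients on $X'_S$. The strata of $X_S$ are
\[
Z_{I,R}=\{x\in\T^s: x_i=\infty\iff i\in I\}\times R^\circ,
\]
where $I\subset\{1,\dots,s\}$ and $R$ is a polyhedron of $X'_S$. At $Z_{I,R}$, the index $j$ is read off from the $\beta_A$, and the types with $v\ge v_0$ span the same space as the elements $e_A\wedge\beta$ with $|A\cap I|\ge v_0$. Hence a term is allowable if and only if its components $e_A\wedge\beta_A[\Delta]$ are. We obtain a decomposition
\[
\cC_p=\bigoplus_A\cC_p^A\qquad\text{on }X_S.
\]
Explicitly, let $j_R$ be the largest $j$ among the $R$-types of $\beta$. Then $e_A\wedge\beta[\Delta]$ is allowable if and only if $\dim(\overline\Delta\cap Z_{I,R})\le q-b(I,R)$ for all $I$ and $R$, where by \eqref{eq:c}
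\begin{equation}\label{eq:b}
b(I,R)=j_R+|I\setminus A|+1\quad(I\ne\emptyset),\qquad j_R\le b(\emptyset,R)\le j_R+2.
\end{equation}
The lower bound has one exception: if $R$ is a wall and $j_R=1$, then $b(\emptyset,R)=0$.

\begin{prop}\label{prop:infinite}
Let $S$ be infinite and $1\le i\le s$.
\begin{enumerate}
\item If $i\notin A$, the stalk of $\cC_p^A$ is acyclic at every point with $x_i=\infty$.
\item If $i\in A$, then $\Gamma_c(W,\cC_p^A)$ is acyclic for every open $W\subset X_S$ which is stable under adding $te_i$ for $0\le t\le\infty$.
\end{enumerate}
In particular, $H_*^\rel(S)_{j,v}=0$ for $v<s$, and $H_*^\abs(S)_{j,v}=0$ for $v>0$.
\end{prop}

\begin{proof}
We use the homotopy $h$ of $y\mapsto y-te_i$ in (1), and that of $y\mapsto y+te_i$ in (2), with $0\le t<\infty$. Consider an allowable term $e_A\wedge\beta[\Delta]$ with $\overline\Delta$ compact. Fix $R$ and $I\not\ni i$, and put $I'=I\cup\{i\}$. Let $\delta$ and $\delta'$ be the dimensions of $\overline\Delta\cap Z_{I,R}$ and $\overline\Delta\cap Z_{I',R}$.

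Forgetting $x_i$ maps $\overline{h\Delta}$ and $\overline\Delta$ onto the same set. In (1), every point of $\overline{h\Delta}$ with $x_i=\infty$ lies in $\overline\Delta$. In (2), every point of $\overline{h\Delta}$ with $x_i<\infty$ is a translate of a point of $\overline\Delta$. This gives the following upper bounds.
\[
\begin{array}{c|cc}
&\dim(\overline{h\Delta}\cap Z_{I,R})&\dim(\overline{h\Delta}\cap Z_{I',R})\\\hline
(1)&\max\{\delta,\delta'\}+1&\delta'\\
(2)&\delta+1&\max\{\delta,\delta'\}
\end{array}
\]

(1) By \eqref{eq:b} we have $b(I,R)\le b(I',R)$, so $h$ preserves allowability. The projection of the track is proper unless $e_i$ is a recession direction of $\Delta$. In that case $\overline\Delta$ would meet some $Z_{\{i\},R}$ in dimension $q-1$, contrary to $b(\{i\},R)\ge2$. So \eqref{eq:homotopy} holds.

Represent a germ of a cycle at the given point by a compactly supported chain $\gamma$. Then $\partial\gamma$ vanishes on a neighborhood of the form $(x_0,\infty]\times W'$, where the first factor is the coordinate $x_i$. The complement of this neighborhood is stable under decreasing $x_i$, so $h\partial\gamma$ vanishes on it too. There $\gamma=-\partial h\gamma$.

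(2) The projection of the track is proper, because $x_i$ is bounded below on $\Delta$. By \eqref{eq:b} we have $b(I',R)\le b(I,R)+1$, so $h\Delta$ satisfies the required bounds, except possibly when $I=\emptyset$, $R$ is a wall and $j_R=1$. In that case we need $\delta\le q-1$. Call the term \emph{bad} if this fails, that is, if $\Delta\subset\R^s\times Q$ for a wall $Q$ of $X'_S$ with $j_Q=1$. A compactly supported cycle $\gamma$ in $W$ without bad terms is the boundary of $-h\gamma$, which is allowable and has compact support in $W$.

It remains to remove the bad terms. By \eqref{eq:wall} we may assume that each has the form $\alpha[\Delta]$ with $\alpha=e_A\wedge u_P\wedge\beta'$, where $P\supset Q$ is a facet of $X'_S$ and $\beta'\in\bigwedge^*L_Q$. We regard $\alpha$ as a coefficient on $\T^s\times P$; its types are unchanged. Choose $y$ in the relative interior of $\Delta$, and let $\Delta'$ be the closed convex hull of $\Delta$ and $y+\varepsilon u_P$. For small $\varepsilon>0$, the set $\overline{\Delta'}$ is compact and lies in $W$, and
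\[
\overline{\Delta'}\subset\overline\Delta+[0,\varepsilon]u_P,\qquad
\overline{\Delta'}\setminus\overline\Delta\subset\T^s\times P^\circ.
\]
Thus $\overline{\Delta'}$ and $\overline\Delta$ have the same intersection with $Z_{I,R}$ for $R\ne P$. Moreover $j_R\ge1$ for all $R\subset Q$, so for $I\ne\emptyset$ we get
\[
\dim(\overline{\Delta'}\cap Z_{I,P})\le1+\max_{R\subset Q}\dim(\overline\Delta\cap Z_{I,R})\le q-|I\setminus A|-1=q-b(I,P).
\]
At every singular stratum, therefore, $\alpha[\Delta']$ satisfies even the bound required of a $q$-cell. Hence it is an intersection chain. Its boundary consists of $\pm\alpha[\Delta]$ and of terms not contained in a wall. Adding or subtracting this boundary removes the bad term.

The last assertion follows because $\bigoplus_j(\cC_p)_{S,j,v}=\bigoplus_{|A|=v}\cC_p^A$.
\end{proof}

\section{Star-graded complexes}\label{sec:graded}

We now isolate the structure found in \eqref{eq:split}.

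\begin{defn}
Let $V\subset X$ be an open union of strata. A \emph{star-graded complex} on $V$ is a bounded below complex $K$ of sheaves of $\Q$-vector spaces, together with decompositions into subcomplexes
\[
K|_{V\cap U_S}=\bigoplus_{0\le j\le r,\ 0\le v\le s}K_{S,j,v}\qquad(S\in\Lambda),
\]
such that for $S\subset S'$ the projectors of $S$ and of $S'$ commute over $V\cap U_{S'}$. An \emph{equivalence} is a zigzag of quasi-isomorphisms which respect all these decompositions.
\end{defn}

Let $\phi$ assign an element of $\Z\cup\{\pm\infty\}$ to each triple $(S,j,v)$ with $S$ singular. Write $i_S$ for the inclusion of $S^\circ$. A star-graded complex $K$ on $X$ is \emph{$\phi$-perverse} if, for all such triples,
\begin{equation}\label{eq:axiom}
\begin{aligned}
\cH^k(i_S^*K_{S,j,v})&=0&&\text{for }k>\phi(S,j,v),\\
\cH^k(i_S^!K_{S,j,v})&=0&&\text{for }k<\phi(S,j,v)+2.
\end{aligned}
\end{equation}

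\begin{prop}\label{prop:unique}
Let $K$ and $K'$ be $\phi$-perverse. The isomorphism in the derived category given by an equivalence between $K|_{X_\sm}$ and $K'|_{X_\sm}$ extends to one given by an equivalence between $K$ and $K'$.
\end{prop}

\begin{proof}
Let $V_m$ be the union of $X_\sm$ and the strata of dimension at least $m$. It is open, with $V_d=X_\sm$ and $V_0=X$. It suffices to extend an equivalence across $\iota\colon V_{m+1}\hookrightarrow V_m$.

For a star-graded complex $E$ on $V_m$, let $\tau E\subset E$ consist of the sections whose germ at each point $x$ of a stratum $S^\circ\subset V_m\setminus V_{m+1}$ lies in
\begin{equation}\label{eq:tau}
\bigoplus_{j,v}\tau_{\le\phi(S,j,v)}(E_{S,j,v})_x.
\end{equation}
Here $\tau_{\le k}$ is the usual truncation; it is the identity for $k=+\infty$ and zero for $k=-\infty$. These strata are closed in $V_m$, so $\tau E$ has stalk \eqref{eq:tau} at $x$ and equals $E$ on $V_{m+1}$. If $x\in U_R$, then $R\subset S$. The projectors of $R$ then commute with those of $S$ and with the differential, so they preserve \eqref{eq:tau}. Hence $\tau E$ is star-graded.

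Let $G$ denote the total complex of the Godement resolution. The functors $G$ and $\iota_*$ are additive and commute with restriction to open sets, so they act on star-graded complexes. Therefore $\Phi=\tau\iota_*G$ takes equivalences on $V_{m+1}$ to equivalences on $V_m$. On $V_m$ we have morphisms
\[
K\longleftarrow\tau K\longrightarrow\Phi(\iota^*K).
\]
The first is a quasi-isomorphism by the first line of \eqref{eq:axiom}. So is the second, by the second line and the triangle $i_S^!\to i_S^*\to i_S^*R\iota_*\iota^*$, applied to each $K_{S,j,v}$. The same holds for $K'$. Applying $\Phi$ to the given equivalence now joins $K$ to $K'$ on $V_m$. Over $V_{m+1}$ we have $\Phi=G$, so the induced isomorphism there is the given one.
\end{proof}

\section{Poincar\'e--Verdier duality}\label{sec:PD}

Let $0\le p\le d$; for other $p$ all the groups vanish. Define complexes $IC^p$ and $DC^p$ by
\[
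(IC^p)^q=\cC_{d-p,d-q},\qquad (DC^p)^q(V)=\Hom\bigl(\Gamma_c(V,\cC_{p,q}),\Q\bigr).
\]
Since $\cC_p$ is c-soft, $DC^p$ is a complex of flabby sheaves representing the shifted Verdier dual $R\mathcal{H}om(IC^{d-p},\omega_X)[-d]$, where $\omega_X$ is the dualizing complex \cite[V.7]{Bo}. By Lemma \ref{lem:soft},
\begin{equation}\label{eq:global}
H^q(X,IC^p)=IH^{p,q}(X),\qquad H^q(X,DC^p)=IH_c^{d-p,d-q}(X)^*.
\end{equation}
Both complexes are star-graded by \eqref{eq:split}. We let $IC^p_{S,j,v}$ consist of the chains of $S$-type $(r-j,s-v)$, and we let $DC^p_{S,j,v}$ be dual to the chains of $S$-type $(j,v)$.

\subsection{On the smooth part}

Let $\cF^p$ be the sheaf on $X_\sm$ with stalk $F_p(R)^*$ along $R^\circ$, star-graded by the dual decompositions. Evaluation on $0$-chains gives a morphism $\cF^p\to DC^p$.

Orient each facet $P$, and let $\nu_P$ be the corresponding generator of $\bigwedge^d(L_P\cap N)$. For a $p$-form $f$ on $L_P$, define the contraction $\nu_P\llcorner f$ by $g(\nu_P\llcorner f)=(f\wedge g)(\nu_P)$. To a local section $f=(f_P)_P$ of $\cF^p$ we attach the $d$-dimensional chain
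\begin{equation}\label{eq:cap}
[X]\cap f=\sum_Pw_P(\nu_P\llcorner f_P)[P].
\end{equation}

\begin{lem}\label{lem:smooth}
These maps give an equivalence $IC^p\leftarrow\cF^p\to DC^p$ on $X_\sm$.
\end{lem}

\begin{proof}
Contraction changes the type $(j,v)$ into $(r-j,s-v)$, so both maps respect the gradings. Let $x$ lie in a smooth stratum $R^\circ$. By coning to $x$, the compactly supported chains in a small ball around $x$ have homology $F_p(R)$ in degree $0$, and no other homology. Thus $\cF^p\to DC^p$ is a quasi-isomorphism.

The assertion for \eqref{eq:cap} is clear on open facets. At a point of an open wall $Q^\circ$, filter the chains by those supported in $Q$. This shows that the local homology is computed by
\[
\bigoplus_{P\supset Q}F_{d-p}(P)\longrightarrow F_{d-p}(Q),
\]
placed in dimensions $d$ and $d-1$. The map is surjective. To find its kernel, choose orientations with $\nu_P=u_P\wedge\nu_Q$. Given arbitrary $p$-forms $f_P$, let $a_P$ and $b_P$ be the restrictions of $f_P$ and $f_P(u_P\wedge-)$ to $L_Q$. Then
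\[
\nu_P\llcorner f_P=\nu_Q\llcorner b_P+(-1)^pu_P\wedge(\nu_Q\llcorner a_P).
\]
So $\sum_Pw_P\,\nu_P\llcorner f_P$ vanishes in $F_{d-p}(Q)$ if and only if $\sum_Pw_Pb_P=0$ and all the $a_P$ are equal. These are exactly the conditions for $(f_P)_P$ to lie in $F_p(Q)^*$.
\end{proof}

\subsection{Across the singular strata}

We recall a standard fact \cite[V.3.7--3.10]{Bo}. Let $Z$ be the product of $\R^m$ with the open cone on a compact stratified polyhedron, and let $i\colon\R^m\to Z$ be the closed stratum. Let $E$ be a bounded complex whose cohomology sheaves are locally constant on the strata. Then each $x\in\R^m$ has a basis of open neighborhoods $W$ for which the natural maps
\[
\cH^{k-m}(i^!E)_x\longrightarrow H^k_c(W,E)\longrightarrow H_c^k(Z,E)
\]
are isomorphisms. The coordinates $e^{-x_i}$ show that $X_S$ is such a space.

\begin{thm}\label{thm:PV}
The equivalence of Lemma \ref{lem:smooth} extends to an isomorphism $\theta\colon IC^p\to DC^p$ in the derived category of sheaves on $X$.
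\end{thm}

\begin{proof}
Let $S$ be singular and $x\in S^\circ$. Lemma \ref{lem:const} and the fact above give
\begin{align*}
\cH^k(i_S^*IC^p_{S,j,v})_x&=H^\rel_{d-m-k}(S)_{r-j,s-v},&
\cH^k(i_S^*DC^p_{S,j,v})_x&=\bigl(H_k^\abs(S)_{j,v}\bigr)^*,\\
\cH^k(i_S^!IC^p_{S,j,v})_x&=H^\abs_{d-m-k}(S)_{r-j,s-v},&
\cH^k(i_S^!DC^p_{S,j,v})_x&=\bigl(H_k^\rel(S)_{j,v}\bigr)^*.
\end{align*}
The local groups are those of $\cC_{d-p}$ on the left and of $\cC_p$ on the right. For the last formula, note that the sections of $DC^p$ over $W$ with support in $S^\circ$ are dual to $\Gamma_c(W\cap S^\circ,\cC_p)$.

If $S$ is finite, put $\phi(S,j,0)=c_S(j,0)-2$. Here $d-m=r\ge2$, and \eqref{eq:c} gives
\[
c_S(j,0)+c_S(r-j,0)=r+2\qquad(0\le j\le r).
\]
Hence Proposition \ref{prop:finite} yields \eqref{eq:axiom} for both complexes.

If $S$ is infinite, put $\phi(S,j,0)=+\infty$, and $\phi(S,j,v)=-\infty$ for $v>0$. By Proposition \ref{prop:infinite}, the second row above vanishes when $v=0$, and the first row vanishes when $v>0$. This is again \eqref{eq:axiom}.

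So both complexes are $\phi$-perverse, and Proposition \ref{prop:unique} applies.
\end{proof}

\begin{cor}\label{cor:PD}
The isomorphism $\theta$ induces a non-degenerate pairing
\[
\langle\ ,\ \rangle\colon IH^{p,q}(X)\times IH_c^{d-p,d-q}(X)\to\Q.
\]
\end{cor}

\begin{proof}
By \eqref{eq:global}, $\theta$ identifies the first space with the dual of the second.
\end{proof}

\begin{rem}
The proof exhibits $IC^p$ as an iterated truncated direct image of $\cF^p$. Such direct images preserve constructibility \cite[V.3.11]{Bo}, so $IC^p$ has finite-dimensional stalk cohomology. As $X$ is a finite union of open cells, the groups in Corollary \ref{cor:PD} are finite-dimensional.

The pairing does not depend on the inner product. Indeed, $\phi$ is non-decreasing in $j$ and non-increasing in $v$. So \eqref{eq:tau} depends only on the subcomplexes $\bigoplus_{j\ge j_0,\,v\le v_0}E_{S,j,v}$, and for $IC^p$, $\cF^p$ and $DC^p$ these are determined by the flag $\langle\sigma_S\rangle\subset L_S$.
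\end{rem}

\section{Comparison of pairings}\label{sec:comp}

From now on, $\pm$ denotes a sign which depends only on $d$ and on the degrees involved.

Let $\Omega^p$ be the subsheaf of the constant sheaf $\bigwedge^pM_\Q$ on $X$ whose stalk on $X\cap N_{\sigma,\R}$ is the $p$-th exterior power of the annihilator of $\sigma$. Formula \eqref{eq:cap} defines a morphism
\[
\kappa\colon\Omega^p\to IC^p.
\]
Indeed, $[X]\cap f$ is a cycle by Lemma \ref{lem:smooth}. It is allowable at a finite $S$, because $c_S\le r=d-m$. If $f$ is defined near a point of an infinite stratum $S^\circ$, then $\nu_P\llcorner f$ is divisible by $e_1\wedge\dots\wedge e_s$. So only types with $v=s$ occur, and $c_S(j,s)=j+1\le r+s=d-m$.

The sheaf $\cH^{-d}(\omega_X)$ consists of the ordinary $d$-dimensional Borel--Moore cycles, and $\omega_X$ has no cohomology in lower degrees. Define
\[
\tr\colon\Omega^d\to\omega_X[-d],\qquad f\mapsto\sum_Pw_Pf(\nu_P)[P].
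\]
This chain is a cycle by the balancing condition, and because $f(\nu_P)=0$ near a point of $P$ at infinity. Let $\int_X\colon H_c^d(X,\Omega^d)\to H^0_c(X,\omega_X)\to\Q$ be the induced map.

\begin{prop}\label{prop:cup}
For $a\in H^q(X,\Omega^p)$ and $b\in H_c^{d-q}(X,\Omega^{d-p})$, we have
\[
\langle\kappa a,\kappa b\rangle=\pm\int_Xa\cup b.
\]
\end{prop}

\begin{proof}
The pairing is induced by the morphism $\mu\colon IC^p\otimes IC^{d-p}\to\omega_X[-d]$ adjoint to $\theta$. We claim that
\[
\mu\circ(\kappa\otimes\kappa)=\pm\tr\circ\wedge\colon\ \Omega^p\otimes\Omega^{d-p}\to\omega_X[-d].
\]
The source is a sheaf and the target has no cohomology in negative degrees, so both morphisms are determined by their effect on $\cH^0$. A $d$-cycle is determined by its restriction to the open facets. It is therefore enough to compare the two over each $P^\circ$. There $\theta$ is given by Lemma \ref{lem:smooth}, so $\theta\kappa(f)$ is evaluation of $f$ on coefficients. Thus $\mu(\kappa f\otimes\kappa g)$ is $\pm w_Pf(\nu_P\llcorner g)[P]=\pm\tr(f\wedge g)$.
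\end{proof}

\section{Algebraicity}\label{sec:alg}

Let $\Sigma$ be a unimodular fan of pure dimension $d$ with positive balanced weights $w$, and let $X$ be the closure of its support in $\Trop(T_\Sigma)$. The closure of a $k$-dimensional cone $\lambda$ is a cube $\overline\lambda=[0,\infty]^k$. The faces of these cubes make $X$ a compact tropical variety, regular at infinity. We assume that $\Sigma$ is \emph{locally connected through codimension one}: for each $\lambda$, any two maximal cones containing $\lambda$ are joined by a sequence of such cones in which consecutive ones share a wall.

Put $A^*=\CH^*(T_\Sigma)_\Q$. This ring is generated by the classes $z_l$ of the toric divisors, one for each ray $l$. Its defining relations are $\sum_lf(e_l)z_l=0$ for $f\in M$, and $z_{l_1}\cdots z_{l_k}=0$ for distinct rays which do not span a cone of $\Sigma$ \cite[2.3 and 5.4]{Br}. It is spanned by the classes $z_\lambda=\prod_{l\subset\lambda}z_l$ of the orbit closures \cite[5.1]{Fu}. By balancing, $z_\sigma\mapsto w_\sigma$ defines a linear map $\deg_w\colon A^d\to\Q$.

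\begin{thm}\label{thm:fan}
We have $IH^{p,q}(X)=0$ for $p\ne q$. There are natural surjections $\rho\colon A^p\to IH^{p,p}(X)$ such that
\[
\langle\rho a,\rho b\rangle=\pm\deg_w(ab)\qquad(a\in A^p,\ b\in A^{d-p}).
\]
The kernel of $\rho$ is $\{a\in A^p:\deg_w(ab)=0\text{ for all }b\in A^{d-p}\}$.
\end{thm}

The sign depends only on $d$ and $p$. We absorb it into $\theta$, once and for all.

\begin{cor}\label{cor:Y}
Let $\varphi\colon Y\hookrightarrow T_\Sigma$ satisfy {\rm(a)--(c)}, and put $X=\Trop(\varphi(Y))$. Then $IH^{p,q}(X)=0$ for $p\ne q$. The rule $\rho(a)\mapsto\varphi^*a$ is an isomorphism $IH^{p,p}(X)\cong\CH^p_{\Num}(Y)_\Q$ which preserves the pairings.
\end{cor}

\begin{proof}
We use two facts about an irreducible subvariety $Z$ of a torus over an algebraically closed field. Its tropicalization is connected through codimension one \cite[Theorem 3.5.1]{MS}. If $\Xi$ is a unimodular fan of pure dimension $\dim Z$, and the closure $\overline Z\subset T_\Xi$ is proper and meets every orbit, then the tropicalization is the support of $\Xi$, with weight $\deg(z_\sigma\cdot[\overline Z])$ on a maximal cone $\sigma$ \cite[Lemmas 2.2 and 2.3]{KP}.

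For a maximal cone $\sigma$, the scheme $Y\cap O(\sigma)$ is proper and affine, hence finite. So $\Sigma$ has pure dimension $d=\dim Y$ by (a). Applying the second fact to the geometric components of $Y$, which are Galois conjugate, we see that $X$ is the compactification of $\Sigma$ and that $\deg_w=\deg\circ\varphi^*$.

Let $\dim\lambda<d$. By (a) and the principal ideal theorem, $Y\cap O(\lambda)$ is dense in $Y\cap\overline{O(\lambda)}$. By (b) its geometric components are conjugate, so the closure of each meets every orbit in $\overline{O(\lambda)}$. Each therefore tropicalizes to the star fan of $\lambda$, and this fan is connected through codimension one. Hence Theorem \ref{thm:fan} applies.

By (c), the map $\varphi^*\colon A^p\to\CH^p_{\Num}(Y)_\Q$ is surjective, and $\varphi^*a=0$ if and only if $\deg\varphi^*(ab)=0$ for all $b\in A^{d-p}$. So $\varphi^*$ and $\rho$ have the same kernel, and the pairings agree.
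\end{proof}

We turn to the proof of Theorem \ref{thm:fan}, beginning with the construction of $\rho$. For a ray $l$, let $D_l=X\cap\overline{N_{l,\R}}$. Evaluation on the generators $e_l$ gives an exact sequence of sheaves
\begin{equation}\label{eq:res}
0\to\Omega^1\to M_\Q\to\bigoplus_l\Q_{D_l}\to0.
\end{equation}
Let $\xi_l\in H^1_{D_l}(X,\Omega^1)$ be the coboundary of the section $1$ of $\Q_{D_l}$. In the commutative ring $\bigoplus_pH^p(X,\Omega^p)$ we have $\sum_lf(e_l)\xi_l=0$ by exactness. A product of classes $\xi_l$ is supported on the intersection of the corresponding $D_l$, which is empty unless the rays span a cone. So $z_l\mapsto\xi_l$ defines a ring homomorphism on $A^*$. We define $\rho$ to be its composite with $\kappa$.

Let $\lambda$ be a cone with generators $e_1,\dots,e_k$. The class $\xi_\lambda=\prod_{l\subset\lambda}\xi_l$ is supported on the compact set $D_\lambda=\bigcap_{l\subset\lambda}D_l$. This set meets only the cubes containing $\overline\lambda$, and it meets $\overline\lambda$ in the vertex $(\infty,\dots,\infty)$. Put
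\[
\lambda^\circ=(0,\infty)^k\ \subset\ \lambda^+=(0,\infty]^k.
\]
The half-open cubes $\lambda^+$ partition $X$. Evaluation on $e_1\wedge\dots\wedge e_k$ gives a morphism $\ev\colon\Omega^k|_{\lambda^+}\to\Q_{\lambda^\circ}$, where the target is extended by zero to $\lambda^+$.

\begin{lem}\label{lem:xi}
The class $\ev(\xi_\lambda)\in H_c^k(\lambda^+,\Q_{\lambda^\circ})=H_c^k(\lambda^\circ,\Q)$ is $\pm$ the orientation class. In particular, $\int_X\xi_\sigma=\pm w_\sigma$ for each maximal cone $\sigma$.
\end{lem}

\begin{proof}
On $\lambda^+$, evaluation on $e_i$ maps \eqref{eq:res} to the pull-back, by the $i$-th coordinate, of
\[
0\to\Q_{(0,\infty)}\to\Q_{(0,\infty]}\to\Q_{\{\infty\}}\to0.
\]
In this sequence, the coboundary $\eta$ of $1$ has support $\{\infty\}$ and gives $\pm$ the orientation class of $(0,\infty)$. Evaluation on $e_i$ sends $\xi_l$ to the pull-back of $\eta$ if $e_l=e_i$, and to zero otherwise. Expanding the determinant, we find $\ev(\xi_\lambda)=\pm\eta\times\dots\times\eta$. For the second assertion, $\sigma^+$ is an open neighborhood of $D_\sigma$ on which $\tr(f)=w_\sigma\ev(f)[\sigma]$.
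\end{proof}

\begin{lem}\label{lem:cube}
Let $\dim\lambda=k$.
\begin{enumerate}
\item $H_c^q(\lambda^+,IC^p)=0$ if $k>p$, or if $k<p\le q$, or if $k=p<q$.
\item If $k=p$, then $H_c^p(\lambda^+,IC^p)$ is spanned by the restriction of $\kappa\xi_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be the vertex $(\infty,\dots,\infty)$ of $\overline\lambda$. Then $\lambda^+$ is closed in $U_S$, and both $U_S$ and $U_S\setminus\lambda^+$ are stable under adding $te_i$ for $0\le t\le\infty$. By Proposition \ref{prop:infinite}(2), the complex $\Gamma_c(\lambda^+,\cC_{d-p}^A)$ is acyclic for $A\ne\emptyset$. So we may replace $IC^p$ by its summand $E$ with $A=\emptyset$. By Proposition \ref{prop:infinite}(1), $E$ is acyclic along $\lambda^+\setminus\lambda^\circ$. (If $k=0$, take $E=IC^p$; both steps are then vacuous.)

Near $\lambda^\circ$, the complex $E$ consists of the chains whose coefficients have all their $d-p$ factors orthogonal to $\lambda$. Hence
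\[
H_c^q(\lambda^+,IC^p)\cong H_c^q(\lambda^\circ,E)\cong H^\rel_{d-q}(\overline\lambda)_{d-p,0}.
\]
If $k>p$, there are no such coefficients. Otherwise the last group vanishes for
\[
d-q<\min\{d-k,\ d-p+1\}.
\]
This follows from Proposition \ref{prop:finite} if $\overline\lambda$ is singular. If $\overline\lambda$ is smooth, the group vanishes for all $q\ne k$ by Lemma \ref{lem:smooth}. This proves (1).

Let $k=p$. For each facet $P\supset\overline\lambda$, write $\nu_P=e_1\wedge\dots\wedge e_p\wedge\nu'_P$, with the factors of $\nu'_P$ orthogonal to $\lambda$. By what we have just shown, the stalks of $E$ on $\lambda^\circ$ have cohomology only in degree $0$. There it consists of the germs of cycles $\sum_{P\supset\overline\lambda}t_Pw_P\nu'_P[P]$ with $t_P\in\Q$. By the computation in Lemma \ref{lem:smooth}, such a chain is a cycle exactly when $t_P=t_{P'}$ for all facets sharing a wall. By local connectedness, this means that all the $t_P$ are equal. So $1\mapsto\sum_Pw_P\nu'_P[P]$ is a quasi-isomorphism $\Q_{\lambda^\circ}\to E|_{\lambda^+}$. Its composite with $\ev$ is the component of $\kappa$ in $E$. Now (2) follows from Lemma \ref{lem:xi}.
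\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fan}]
Filter $X$ by the closed sets $X^k=\bigcup_{\dim\lambda\le k}\overline\lambda$. The difference $X^k\setminus X^{k-1}$ is the topological disjoint union of the $\lambda^+$ with $\dim\lambda=k$. Lemma \ref{lem:cube}(1) and the long exact sequences of compactly supported cohomology give $IH^{p,q}(X)=0$ for $q>p$. Since $X$ is compact, Corollary \ref{cor:PD} gives the same for $q<p$.

The same lemma gives $H^p(X^{p-1},IC^p)=0$ and $H_c^*(X\setminus X^p,IC^p)=0$. We obtain
\[
IH^{p,p}(X)\twoheadleftarrow H_c^p(X\setminus X^{p-1},IC^p)\xrightarrow{\ \sim\ }\bigoplus_{\dim\lambda=p}H_c^p(\lambda^+,IC^p).
\]
For $\dim\lambda=p$, the class $\kappa\xi_\lambda$ has support in $D_\lambda$, so it defines an element of the middle group. This element generates the summand of $\lambda$ on the right by Lemma \ref{lem:cube}(2), and it restricts to zero in the others. Hence the classes $\rho(z_\lambda)$ span $IH^{p,p}(X)$.

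Proposition \ref{prop:cup} and Lemma \ref{lem:xi} give $\langle\rho a,\rho b\rangle=\pm\deg_w(ab)$. Finally, the pairing is non-degenerate and $\rho$ is surjective in degree $d-p$. So $\rho a=0$ if and only if $\deg_w(ab)=0$ for all $b\in A^{d-p}$.
\end{proof}

\end{document}
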